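\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The CFL limit of summation-by-parts operators\\ and function spaces that attain it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Summation-by-parts (SBP) operators can be based on general function spaces, but it has been unclear how much the best choice of space can gain. We answer this question for wave propagation on an interval. Every diagonal-norm SBP operator that differentiates all waves of wavenumber at most $\Omega$ with a sufficiently small relative error $\delta$ has norm at least $(4/\pi^2-o(1))\,\Omega\ln(1/\delta)$. This norm determines the explicit time step for the wave equation. The bound is a case of a general law, which bounds the norm from below by $2/\pi^2$ times the area under the logarithmic accuracy curve. We also bound the number of nodes and the spacing at the boundary. An explicit operator, based on the arc length of a thin ellipse, attains all three bounds simultaneously. It uses two points per wavelength and, at fixed accuracy, a time step proportional to $1/N$ for $N$ nodes. In contrast, geometric convergence for analytic functions forces a time step of order $1/N^2$ for every function space.
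\end{abstract}

\section{Introduction}\label{sec:intro}

Summation-by-parts (SBP) operators carry energy estimates from initial boundary value problems over to their semi-discretizations. They originate in finite difference methods \cite{KS} and also underlie spectral element methods \cite{Gassner}; see the reviews \cite{SN,DHZ}. Glaubitz, Nordstr\"om, and \"Offner \cite{GNO} showed that the polynomials in their definition can be replaced by a general function space, which leads to function-space SBP (FSBP) operators. They named the CFL limits and dispersion properties of these operators as a subject for future work. Since then, optimal nodes for a prescribed space have been identified and computed \cite{HHNN,BPZ}, and the dispersion of particular FSBP operators has been studied numerically \cite{GILO}.

The freedom to choose the space raises the question of how much the best choice can gain. Consider waves with wavenumbers up to $\Omega$ on an interval of length $L$. For periodic problems, the Fourier method needs two points per wavelength and a time step of order $1/\Omega$. In the presence of boundaries, the Gauss--Lobatto operator needs $\pi$ points per wavelength \cite{GO} and a time step of order $1/(\Omega^2L)$. One would like to know how much of this loss is caused by polynomials and how much by the boundary.

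Several approaches reduce the loss. Kosloff and Tal-Ezer \cite{KTE} used an arcsine map, tuned to a tolerance, to obtain time steps of order $1/N$ on $N$ nodes. Related maps were analyzed for quadrature and approximation in \cite{HT,AP}. Prolate spheroidal wave functions were used for the same purpose in \cite{CGH,BS,KR}, and SBP finite difference operators with nodes clustered at the boundary were optimized in \cite{MAC}. On the negative side, Platte, Trefethen, and Kuijlaars \cite{PTK} proved that stable approximation from equidistant samples cannot converge geometrically. We are not aware of a sharp time step limit that covers arbitrary nodes and function spaces, or of an operator proved to attain one.

In this paper, we provide both. Suppose that a diagonal-norm SBP operator $D$ has relative error at most $\delta$ for wavenumbers up to $\Omega$. Let $N$ be its number of nodes and $h$ its first grid spacing. We show that, asymptotically,
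\begin{equation}\label{eq:limits}
N\ge\frac{\Omega L}{\pi},\qquad
\|D\|_P\ge\frac{4}{\pi^2}\,\Omega\ln\frac1\delta,\qquad
h\le\frac{\pi j_1^2}{8\,\Omega\ln(1/\delta)},
\end{equation}
where $j_1\approx3.83$ is the first positive zero of the Bessel function $J_1$. We then construct one explicit family of FSBP operators that attains all three limits. Thus the boundary costs only a factor $(4/\pi^2)\ln(1/\delta)$ in the time step and, to leading order, nothing in resolution.

The first limit in \eqref{eq:limits} is of the classical Nyquist--Landau type \cite{Landau}. The other two follow from an area law, whose model is the sensitivity integral of Bode and Fano \cite{Bode,Fano}. The construction uses the mapping technique of \cite{KTE,HT}. Our map is the WKB phase of the prolate spheroidal equation \cite{Slepian}, although no property of prolate functions is needed.

Section~\ref{sec:setting} defines accuracy and relates the operator norm to the CFL limit. The necessary conditions are proved in Section~\ref{sec:limits}. Section~\ref{sec:construction} contains the construction and the main result, Corollary~\ref{cor:main}. Examples follow in Section~\ref{sec:examples}, and Section~\ref{sec:conclusion} concludes.

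\section{SBP operators, accuracy, and time steps}\label{sec:setting}

We work on $[0,L]$ with nodes $0=x_1\le\dots\le x_N=L$ and identify a function with its vector of nodal values. Repeated nodes are allowed, so that multi-block operators with central coupling are included. We denote the smallest positive node by $h$.

\subsection{Operators and their consistency error}

As in \cite{GNO}, we consider diagonal norms.

\begin{definition}[SBP and FSBP operators]
A real matrix $D=P^{-1}Q$ is an \emph{SBP operator} if $P=\diag(w_1,\dots,w_N)$ with $w_j>0$ and
\[
Q+Q^T=B:=\diag(-1,0,\dots,0,1).
\]
It is an \emph{$\mathcal F$-based FSBP operator} if, in addition, $Df=f'$ at the nodes for all $f$ in the finite-dimensional space $\mathcal F\subset C^1$.
\end{definition}

We write $\langle\cdot,\cdot\rangle_P$ and $\|\cdot\|_P$ for the inner product and the vector and operator norms induced by $P$. To compare operators for different spaces, we test all of them on the waves $E_\xi(x)=e^{i\xi x}$.

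\begin{definition}[Accuracy on a band]
The \emph{consistency error} of $D$ at wavenumber $\xi$ is
\[
\tau(\xi)=\max_j\big|(DE_\xi)_j-i\xi E_\xi(x_j)\big|.
\]
We call $D$ \emph{$(\Omega,\delta)$-accurate} if $\tau(\xi)\le\delta\Omega$ for $|\xi|\le\Omega$.
\end{definition}

The product $\delta\Omega L$ measures the error accumulated while a wave crosses the interval once. Our necessary conditions assume that it is small.

\subsection{The CFL limit}\label{sub:cfl}

Consider the wave equation $p_t+v_x=0$, $v_t+p_x=0$ with $v=0$ at both ends. Its energy-conserving discretization with simultaneous approximation terms (SATs) is
\[
\mathbf p_t+D\mathbf v=P^{-1}B\mathbf v,\qquad \mathbf v_t+D\mathbf p=0.
\]
The $P$-adjoint of $D$ is $D^*=P^{-1}B-D$, so this reads $\mathbf p_t=D^*\mathbf v$, $\mathbf v_t=-D\mathbf p$. The eigenvalues are $\pm i$ times the singular values of $D$. Hence the spectral radius is exactly $\|D\|_P$. The stability limit is $\Delta t=2/\|D\|_P$ for the leapfrog scheme and $\Delta t=2\sqrt2/\|D\|_P$ for the classical Runge--Kutta method. Every explicit Runge--Kutta method requires $\Delta t\le C/\|D\|_P$.

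\section{Limits that hold for every function space}\label{sec:limits}

In this section, $D$ is an arbitrary SBP operator. No exactness or sparsity is assumed.

\subsection{A first limit from dissipation}

We begin with a nonasymptotic result that shows why an area appears. Let $\mathbf b=[1,0,\dots,0]^T$ and consider the upwind SAT scheme for linear advection,
\[
\mathbf u_t+D\mathbf u=-P^{-1}\mathbf b\,(u_1-g).
\]
For $g=e^{st}$ with $\Re s>0$, it has the solution $e^{st}\mathbf v$ with $(sP+Q+\mathbf b\mathbf b^T)\mathbf v=\mathbf b$. Put $H(s)=v_N$. Then $1-|H(i\xi)|^2$ is the fraction of energy lost by a wave of frequency $\xi$ in crossing the interval.

\begin{proposition}\label{prop:bode}
Every SBP operator satisfies
\[
\int_\R\ln\frac1{1-|H(i\xi)|^2}\,d\xi\le\frac{2\pi}{w_1}\le4\pi\|D\|_P .
\]
\end{proposition}

\begin{proof}
This is Bode's argument. Put $R=1-v_1$. Multiplying the equation for $\mathbf v$ by $\mathbf v^*$ gives
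\[
2\Re s\,\|\mathbf v\|_P^2+|H|^2+|R|^2=1 .
\]
The rational function $R$ is therefore bounded by one in the right half-plane, and $|R|^2=1-|H|^2$ on the imaginary axis. By subharmonicity, for $\sigma>0$,
\[
\frac1\pi\int_\R\frac{\sigma^2}{\sigma^2+\xi^2}\ln\frac1{|R(i\xi)|}\,d\xi\le\sigma\ln\frac1{|R(\sigma)|}.
\]
Since $R(\sigma)=1-1/(w_1\sigma)+O(\sigma^{-2})$, letting $\sigma\to\infty$ proves the first inequality. The second follows from $|D_{11}|=1/(2w_1)$.
\end{proof}

The sharp constant, and a statement in terms of $\tau$, require more work.

\subsection{Quadrature for band-limited functions}

The weights of an FSBP operator form a quadrature that is exact for derivatives of products \cite{GNO}. We need a quantitative version. For a Schwartz function $\varphi=\int\hat\varphi(\xi)E_\xi\,d\xi$, set
\[
\varepsilon(\varphi)=\int_\R|\hat\varphi(\xi)|\,\tau(\xi)\,d\xi .
\]
Then $|D\varphi-\varphi'|\le\varepsilon(\varphi)$ at every node, and $\varepsilon$ is invariant under translations of $\varphi$.

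\begin{lemma}\label{lem:quad}
Every real Schwartz function $\varphi$ satisfies
\[
\Big|\,\|\varphi\|_P^2-\int_0^L\varphi^2\,dx\,\Big|\le2\,\varepsilon(\varphi)\sum_jw_j\int_{x_j}^\infty|\varphi|\,dx .
\]
\end{lemma}

\begin{proof}
Let $\varphi_t=\varphi(\cdot+t)$. The SBP property gives $2\langle\varphi_t,D\varphi_t\rangle_P=\varphi(L+t)^2-\varphi(t)^2$. Hence
\[
\Big|\frac d{dt}\|\varphi_t\|_P^2-\varphi(L+t)^2+\varphi(t)^2\Big|\le2\,\varepsilon(\varphi)\sum_jw_j|\varphi(x_j+t)| .
\]
Integrate over $t>0$.
\end{proof}

The right-hand side involves the values of $\varphi$ only on $[0,\infty)$. We will exploit this with functions that are exponentially large on the negative axis. In the proofs below we rescale $x$ so that $\Omega=1$.

\begin{lemma}\label{lem:weights}
Let $L\ge1$, let $D$ be $(1,\delta)$-accurate with $0<\delta L\le1/10$, and put $W=\sum_jw_j$. Then the following hold.
\begin{enumerate}
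\item[(a)] $W\le3L$, and $W\ge(1-o(1))L$ as $\delta L\to0$.
\item[(b)] If $\varphi$ is a real Schwartz function with $\hat\varphi$ supported in $[-1,1]$, then
\[
\sum_jw_j\varphi(x_j-s)^2\le\|\varphi\|_{L^2(\R)}^2+C_\varphi\,\delta L\qquad\text{for all }s\in\R.
\]
\item[(c)] $\sum_jw_j(1+x_j)^{-2}\le C$ with an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $2E_{\zeta/2}^TQE_{\zeta/2}=e^{i\zeta L}-1$ we obtain
\[
\Big|i\zeta\sum_jw_je^{i\zeta x_j}-(e^{i\zeta L}-1)\Big|\le2\delta W,\qquad|\zeta|\le2 .
\]
Taking $\zeta=1/L$ and imaginary parts gives $W(\cos1-1/5)\le L\sin1$, so $W\le3L$. Taking $\zeta=\gamma/L$ with $\gamma=\sqrt{\delta L}$ gives $W(\gamma+2\gamma^2)\ge2L\sin(\gamma/2)$. This proves (a).

Part (b) follows from Lemma~\ref{lem:quad} and (a). Now choose $\hat\varphi\ge0$ even with $\varphi(0)=1$. Then $\varphi\ge\cos1$ on $[-1,1]$, so (b) bounds the total weight in every unit interval. This implies (c).
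\end{proof}

\begin{theorem}[Necessary number of nodes]\label{thm:nodes}
If $\Omega L\ge1$ and $D$ is $(\Omega,\delta)$-accurate, then $N\ge(1-o(1))\,\Omega L/\pi$ as $\delta\Omega L\to0$.
\end{theorem}

\begin{proof}
Let $\Omega=1$ and fix $\gamma>0$. By smoothing the spectrum of $\sin x/x$, we find $\varphi$ as in Lemma~\ref{lem:weights}(b) with $\varphi(0)=1$ and $\|\varphi\|_{L^2}^2\le\pi+\gamma$. The choice $s=x_j$ gives $w_j\le\pi+\gamma+o(1)$ for every $j$. The claim follows from Lemma~\ref{lem:weights}(a).
\end{proof}

\subsection{The area law}

We now let the accuracy depend on the wavenumber through a profile $\ell$.

\begin{theorem}[Necessary norm and boundary spacing]\label{thm:area}
Let $\ell:[-1,1]\to(0,\infty)$ be even and continuous. Suppose that $\Omega L\ge1$ and
\begin{equation}\label{eq:profile}
\tau(\xi)\le\min\Big\{\Omega e^{-\Lambda\ell(\xi/\Omega)},\ \frac1{10L}\Big\},\qquad|\xi|\le\Omega .
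\end{equation}
Put $\mathcal A=\Omega\Lambda\int_{-1}^1\ell$. Then, as $\Lambda\to\infty$,
\[
\|D\|_P\ge\Big(\frac2{\pi^2}-o(1)\Big)\mathcal A,\qquad
h\le\Big(\frac{\pi j_1^2}4+o(1)\Big)\frac1{\mathcal A}.
\]
The $o(1)$ terms depend only on $\ell$ and $\Lambda$.
\end{theorem}

The proof uses band-limited functions that form a boundary layer of width $1/\Lambda$. Let $\Omega=1$. Fix $r\in(0,1)$ and an even $C^\infty$ function $\ell_0<\ell$ that is positive on $(-r,r)$ and zero elsewhere. Fix also a real $\alpha\in C^\infty[0,1]$, and put
\[
m=\frac1\pi\int\ell_0,\qquad\alpha_0(\sigma)=\int_\sigma^1\alpha,\qquad\alpha_1=-(\sigma\alpha')' .
\]
Norms and inner products of $\alpha,\alpha_0,\alpha_1$ are those of $L^2(0,1)$.

\begin{lemma}\label{lem:test}
For $\Lambda\ge2$ there is a real Schwartz function $f$, depending only on $\ell_0$, $\alpha$, and $\Lambda$, with the following properties. They hold as $\Lambda\to\infty$, uniformly over $L\ge1$ and all $D$ satisfying \eqref{eq:profile}.
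\begin{enumerate}
\item[(a)] $\|f\|_P^2=\Lambda m\,(\|\alpha\|^2+o(1))$ and $\|f'\|_P^2=(\Lambda m)^3(\|\alpha_0\|^2+o(1))$.
\item[(b)] $\langle Df-f',f'\rangle_P=o(1)$.
\item[(c)] If $\alpha(1)=\alpha'(1)=0$ and $t\in\R$ is fixed, then
\[
\|(\Lambda mx-t)f\|_P^2=\Lambda m\,(\|\alpha_1-t\alpha\|^2+o(1)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Constants may depend on $\ell$, $\ell_0$, $\alpha$, and $t$.

\emph{Step 1: Definition of $f$.} For $s\notin i[-1,1]$, let
\[
u(s)=\frac1\pi\int\frac{\ell_0(\xi)}{s-i\xi}\,d\xi .
\]
Since $\ell_0$ is smooth, $u$ extends smoothly to the imaginary axis from either side. Its boundary values $u_\pm(\xi)=u(i\xi\pm0)$ satisfy $\Re u_\pm=\pm\ell_0$. At infinity, $u(s)=m/s+O(|s|^{-3})$. Moreover, $u_+$ has no zeros: its real part is positive for $|\xi|<r$, and for $|\xi|\ge r$ the integrand has constant argument. Consequently,
\begin{equation}\label{eq:u}
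|u_+(\xi)|\ge\frac c{1+|\xi|},\qquad|u_+^{(k)}(\xi)|\le\frac{C_k}{(1+|\xi|)^{k+1}}\quad(k\ge0).
\end{equation}

Write $\mathcal L\alpha(\zeta)=\int_0^1\alpha(\sigma)e^{-\sigma\zeta}d\sigma$ and
\[
A(\zeta)=\zeta\,\mathcal L\alpha(\zeta)=\alpha(0)-\alpha(1)e^{-\zeta}+\mathcal L(\alpha')(\zeta).
\]
Then $A(0)=0$ and $|A^{(k)}(\zeta)|\le C\max\{1,e^{-\Re\zeta}\}$ for all $k\ge0$. Define
\begin{equation}\label{eq:f}
\Psi(s)=A(\Lambda u(s)),\qquad f(x)=\frac1{2\pi i}\oint e^{sx}\Psi(s)\,ds,
\end{equation}
where the contour encircles $i[-1,1]$ counterclockwise.

Collapsing the contour gives $\hat f=(\Psi_+-\Psi_-)/(2\pi)$ with $\Psi_\pm=A(\Lambda u_\pm)$. This function is smooth and supported in $[-r,r]$, so $f$ is Schwartz. It is real because $\Psi(\bar s)=\overline{\Psi(s)}$. Since $\Psi(\infty)=0$, Cauchy's formula shows that $\Psi$ is the Laplace transform of $f$. In particular,
\[
\int_0^\infty f(x)e^{-i\xi x}dx=\Psi_+(\xi),\qquad f(0)=\Lambda mA'(0).
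\]

\emph{Step 2: Sums can be replaced by integrals.} Let $\varphi$ be one of $f$, $f'$, and $(\Lambda mx-t)f$. We have $|\hat f|+|\hat f{}'|\le C\Lambda e^{\Lambda\ell_0}$, and $\ell-\ell_0$ has a positive minimum. Thus \eqref{eq:profile} gives
\begin{equation}\label{eq:eps}
\varepsilon(\varphi)\le Ce^{-c\Lambda}.
\end{equation}

Next, take as contour in \eqref{eq:f} the boundary of the left half-disk of radius $\Lambda$, passing to the right of the cut. There $|\Psi|\le C$, and $|e^{sx}|\le1$ for $x\ge0$. Hence $|f|+|f'|\le C\Lambda^2$ on $[0,\infty)$. By \eqref{eq:u} and the chain rule,
\[
|\Psi_+^{(k)}(\xi)|\le C_k\Lambda^k(1+|\xi|)^{-k-1},\qquad k\ge1 .
\]
The fourth derivatives of $\Psi_+$ and of $i\xi\Psi_+-f(0)$ therefore have $L^1$ norms $O(\Lambda^4)$. This gives $x^4(|f|+|f'|)\le C\Lambda^4$ for $x>0$. Altogether,
\begin{equation}\label{eq:decay}
|\varphi(x)|\le C\Lambda^5(1+x)^{-3},\qquad x\ge0 .
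\end{equation}
Combining \eqref{eq:eps} and \eqref{eq:decay} with Lemma~\ref{lem:weights}(c) proves (b). Together with Lemma~\ref{lem:quad}, it also yields
\begin{equation}\label{eq:sumint}
\|\varphi\|_P^2=\int_0^L\varphi^2\,dx+o(1).
\end{equation}

\emph{Step 3: The boundary layer limit.} Put $F_\Lambda(z)=\Lambda^{-1}f(z/\Lambda)$ for $z>0$, and let $\zeta_\Lambda(\omega)=\Lambda u_+(\Lambda\omega)$. Extended by zero to $z<0$, the functions $F_\Lambda$, $F_\Lambda'$, and $zF_\Lambda$ have the Fourier transforms
\begin{equation}\label{eq:three}
A(\zeta_\Lambda),\qquad i\omega A(\zeta_\Lambda)-mA'(0),\qquad iA'(\zeta_\Lambda)\,\zeta_\Lambda' .
\end{equation}
For $\omega\ne0$, we have $\zeta_\Lambda\to\zeta:=m/(i\omega)$ and $\zeta_\Lambda'\to\zeta'$. Furthermore, $\Re\zeta_\Lambda\ge0$, and $|\zeta_\Lambda-\zeta|\le C|\omega|^{-3}$ for $|\omega|\ge1$. Taylor expansion of $A$ at zero shows that the first two functions in \eqref{eq:three} are bounded by $C/(1+|\omega|)$. Their limits are $\zeta\mathcal L\alpha(\zeta)$ and
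\[
m\big(\mathcal L\alpha(\zeta)-\mathcal L\alpha(0)\big)=-m\,\zeta\mathcal L\alpha_0(\zeta).
\]

If $\alpha(1)=\alpha'(1)=0$, integration by parts gives, for any complex $\lambda\neq0$,
\[
A'(\lambda)=-\mathcal L(\sigma\alpha')(\lambda)=\lambda^{-1}\mathcal L\alpha_1(\lambda).
\]
A further integration by parts gives $|A'(\lambda)|\le C\min\{1,|\lambda|^{-2}\}$ for $\Re\lambda\ge0$. By \eqref{eq:u}, the third function in \eqref{eq:three} is then bounded by $C\min\{1,\omega^{-2}\}$. Its limit is $m^{-1}\zeta\mathcal L\alpha_1(\zeta)$.

By dominated convergence, all these limits hold in $L^2(\R)$. Let $\mathcal J\alpha$ be the function with Fourier transform $\zeta\mathcal L\alpha(\zeta)$. The substitution $\nu=m/\omega$ and Plancherel's theorem give $\|\mathcal J\alpha\|_{L^2}^2=m\|\alpha\|^2$, and likewise for $\alpha_0$ and $\alpha_1-t\alpha$. We have shown that, in $L^2$,
\[
F_\Lambda\to\mathcal J\alpha,\qquad F_\Lambda'\to-m\mathcal J\alpha_0,\qquad mzF_\Lambda\to\mathcal J\alpha_1,
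\]
the last under the assumption of (c). Substitute $z=\Lambda x$ in \eqref{eq:sumint}. Since $\Lambda L\ge\Lambda\to\infty$, we obtain (a) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
By Lemma~\ref{lem:test}(b),
\[
\|D\|_P\|f\|_P\|f'\|_P\ge\langle Df,f'\rangle_P=\|f'\|_P^2-o(1).
\]
Choose $\alpha(\sigma)=\sin(\pi\sigma/2)$, for which $\|\alpha_0\|=(2/\pi)\|\alpha\|$. Part (a) then gives $\|D\|_P\ge(2/\pi-o(1))\Lambda m$.

For the spacing, choose $\alpha(\sigma)=J_0(j_1\sqrt\sigma)-J_0(j_1)$. Then $\alpha(1)=\alpha'(1)=0$ and $\alpha_1=(j_1^2/4)J_0(j_1\sqrt\sigma)$. As $\alpha_1$ has mean zero,
\[
\|\alpha_1\|^2=\frac{j_1^2}4\langle\alpha_1,\alpha\rangle>0 .
\]
Fix $t$ with $2t>j_1^2/4$, so that $\|\alpha_1-t\alpha\|<t\|\alpha\|$. If $h\ge2t/(\Lambda m)$, then $|\Lambda mx_j-t|\ge t$ at every node, and hence $\|(\Lambda mx-t)f\|_P\ge t\|f\|_P$. For large $\Lambda$, this contradicts parts (a) and (c). Thus $h<2t/(\Lambda m)$.

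Finally, $\ell_0$ can be chosen with $\pi m$ arbitrarily close to $\int\ell$.
\end{proof}

\begin{remark}[Full norm matrices]
Suppose that $P$ is only symmetric positive definite, and put $W=\sum_{j,k}|P_{jk}|$. The bound in Lemma~\ref{lem:quad} becomes $2\varepsilon(\varphi)W\int_0^\infty\sup_{x\ge t}|\varphi(x)|\,dt$. By \eqref{eq:eps} and \eqref{eq:decay}, the lower bound for $\|D\|_P$ remains valid whenever $\Omega W\le e^{o(\Lambda)}$.
\end{remark}

\section{Construction of optimal FSBP operators}\label{sec:construction}

The area law suggests spending no accuracy beyond the tolerance $\delta$ at any wavenumber. We now construct a space with such a flat profile. We work on $[-1,1]$, and $c,C$ denote positive absolute constants.

\subsection{The function space and the operator}

Let $0<\beta\le1$ and $b=\sqrt{1+\beta^2}$. Define
\[
q(x)=\sqrt{\frac{b^2-x^2}{1-x^2}},\qquad K=\int_{-1}^1q,\qquad k=\frac\pi K,\qquad
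\theta(x)=k\int_x^1q,\qquad y(x)=\cos\theta(x).
\]
With $x=\cos\phi$, we have
\begin{equation}\label{eq:arc}
\theta=k\int_0^\phi\sqrt{\beta^2+\sin^2t}\,dt .
\end{equation}
Thus $\theta$ is the normalized arc length of the ellipse with semi-axes $b$ and $\beta$, and $y$ is a smooth increasing map of $[-1,1]$ onto itself. Note that $1/\sqrt2\le k\le\pi/2$ and $K=2+O(\beta^2\ln(2/\beta))$. Our function space is
\[
\mathcal F_{n,\beta}=\operatorname{span}\{1,\cos\theta(x),\dots,\cos n\theta(x)\},
\]
which consists of the polynomials of degree at most $n$ in $y(x)$.

Let $y_j=\cos\theta_j$, $j=0,\dots,n$, be the Legendre--Gauss--Lobatto nodes in increasing order. Let $\tilde w_j$ be their weights and $\tilde D=\tilde P^{-1}\tilde Q$ the associated SBP operator. Define
\begin{equation}\label{eq:operator}
x_j=y^{-1}(y_j),\qquad a_j=y'(x_j),\qquad w_j=\frac{\tilde w_j}{a_j},\qquad Q=\tilde Q,\qquad D=\diag(a_j)\,\tilde D .
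\end{equation}
By the chain rule, $D$ is an $\mathcal F_{n,\beta}$-based FSBP operator with $N=n+1=\dim\mathcal F_{n,\beta}$ nodes. The space contains the constants, so the resulting schemes are conservative \cite{GNO}. The nullspace of $D$ consists of the constants only. From now on, we assume that
\[
\mu:=n\beta^2\ge1 .
\]

We use three classical results.
\begin{enumerate}
\item[(i)] \emph{Gauss--Lobatto nodes} \cite{Szego,CHQZ}. Consecutive angles $\theta_j$ differ by amounts between $c/n$ and $C/n$. Both $\tilde w_j$ and $d_j=\min_{l\ne j}|y_j-y_l|$ are comparable to $(\sin\theta_j+1/n)/n$. Moreover, $1+y_1\sim j_1^2/(2n^2)$. The matrix $\hat D=\tilde P^{1/2}\tilde D\tilde P^{-1/2}$ has off-diagonal entries $(-1)^{j+l}/(y_j-y_l)$. Its diagonal vanishes except for the corner entries $\mp n(n+1)/4$.
\item[(ii)] \emph{The $L^2$ Markov inequality} \cite{HST,Schmidt}. The best constant in $\|p'\|_{L^2(-1,1)}\le M_n\|p\|_{L^2(-1,1)}$ for polynomials of degree at most $n$ satisfies $M_n\sim n^2/\pi$. The Gauss--Lobatto rule is exact for $|p'|^2$ and does not underestimate the integral of $|p|^2$. Hence $\|\hat D\|_2\le M_n$.
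\item[(iii)] \emph{The weighted Hilbert inequality} \cite{MV}. For distinct real $y_j$, the matrix with zero diagonal and entries $\sqrt{d_jd_l}/(y_j-y_l)$ has spectral norm at most $3\pi/2$.
\end{enumerate}

\begin{lemma}\label{lem:map}
We have $c(\beta^2+\sin\theta)\le y'\le k^2\beta^2+C\sin\theta$. Consequently, $c/(n\mu)\le w_j\le C/n$.
\end{lemma}

\begin{proof}
By symmetry, assume $\phi\le\pi/2$, so that $\theta\le\pi/2$. From \eqref{eq:arc},
\[
y'=k\sin\theta\,\sqrt{1+\frac{\beta^2}{\sin^2\phi}},\qquad
k\max\{\beta\phi,1-\cos\phi\}\le\theta\le k\Big(\beta\phi+\frac{\phi^2}2\Big).
\]
Thus $y'\ge k\sin\theta$ and $y'\ge k\beta\sin\theta/\phi\ge c\beta^2$. Also,
\[
y'\le k\sin\theta+\frac{k\beta\theta}{\sin\phi}\le k\sin\theta+k^2\beta^2+C(\beta\phi+\phi^2),
\]
and $\beta\phi+\phi^2\le C\sin\theta$. The bounds for $w_j$ follow from (i) and $\beta^2\ge1/n$.
\end{proof}

\subsection{The norm}

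\begin{lemma}\label{lem:norm}
The operator \eqref{eq:operator} satisfies $\|D\|_P\le k^2\beta^2M_n+Cn\mu^{2/3}$. In particular, $\|D\|_P\le Cn\mu$.
\end{lemma}

\begin{proof}
We have $\|D\|_P=\|G\|_2$ with $G_{jl}=\sqrt{a_j}\,\hat D_{jl}\sqrt{a_l}$. Let $\Pi$ be the coordinate projection onto
\[
I=\{j:\ \sin\theta_j\le\beta^2\mu^{-1/3}\}.
\]
By Lemma~\ref{lem:map} and (ii),
\[
\|\Pi G\Pi\|_2\le M_n\max_Ia_j\le k^2\beta^2M_n+Cn\mu^{2/3}.
\]

By (i) and (iii), the matrix with entries $\sqrt{d_j}\,\hat D_{jl}\sqrt{d_l}$ has norm at most $C$. The matrix $G$ arises from it by multiplication on both sides with $\diag(\sqrt{r_j})$, where
\[
r_j=\frac{a_j}{d_j}\le Cn\,\frac{\beta^2+\sin\theta_j}{1/n+\sin\theta_j}.
\]
We have $r_j\le Cn\mu$ for all $j$, and $r_j\le Cn\mu^{1/3}$ for $j\notin I$. Hence $(1-\Pi)G$ and $\Pi G(1-\Pi)$ have norm at most $Cn\mu^{2/3}$. Adding the three parts proves the claim.
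\end{proof}

\subsection{The accuracy}

The accuracy is governed by $\eta=k\int_1^b|q|\,dx$. The substitution $x^2=1+\beta^2\sin^2\psi$ gives
\begin{equation}\label{eq:eta}
\eta=k\int_0^{\pi/2}\frac{\beta^2\cos^2\psi}{\sqrt{1+\beta^2\sin^2\psi}}\,d\psi,\qquad
\frac{\pi k\beta^2}{4b}\le\eta\le\frac{\pi k\beta^2}4 .
\end{equation}
Expand $E_\xi(x)=c_0+2\sum_{l\ge1}c_l\cos l\theta(x)$. The next lemma shows that the coefficients decay at one rate throughout the band.

\begin{lemma}\label{lem:coeff}
Let $0<\kappa\le1$ and $|\xi|\le kn/(1+\kappa)$. Then $|c_l|\le C\kappa^{-1}\beta^2e^{-l\eta}$ for all $l\ge n$.
\end{lemma}

\begin{proof}
The principal root $q=(1+\beta^2/(1-x^2))^{1/2}$ is analytic off $[-b,-1]\cup[1,b]$. Continue $\theta$ from $(-1,1)$ to the upper and lower half-planes, so that $\theta(\bar x)=\overline{\theta(x)}$. Then
\[
c_l=\frac k{2\pi}\int_{-1}^1e^{i\xi x}e^{-il\theta}q\,dx+\frac k{2\pi}\int_{-1}^1e^{i\xi x}e^{il\theta}q\,dx .
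\]
Put $X=b+2\beta^2/\kappa$. We move the first integral to the rest of the boundary of the half-strip $\{|\Re x|<X,\ \Im x>0\}$, and the second to its mirror image. The singularities at $\pm1$ are integrable. Nothing is contributed at infinity, because $q=1+O(|x|^{-2})$ and $kl>|\xi|$. Three kinds of contributions remain.

On $1<|x|<b$, the real part of $\theta$ is $0$ or $\pi$. Hence $e^{-il\theta(x+i0)}=e^{il\theta(x-i0)}$, while $q(x+i0)=-q(x-i0)$. These contributions cancel.

On $b\le|x|\le X$, we have $0\le q\le1$ and $\Im\theta(x\pm i0)=\mp\eta$. These contributions are at most $C\kappa^{-1}\beta^2e^{-l\eta}$.

On the rays $x=\pm X+iv$ with $v>0$, we have $|x^2-1|\ge X^2-1\ge4\beta^2/\kappa$. Thus $|q-1|\le|q^2-1|\le\kappa/4$, and $\Im\theta\le-\eta-k(1-\kappa/4)v$. The integrand is therefore at most
\[
2e^{-l\eta}\exp\big(|\xi|v-kl(1-\kappa/4)v\big)\le2e^{-l\eta}e^{-\kappa klv/4}.
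\]
The lower rays are estimated in the same way. The rays contribute at most $Ce^{-l\eta}/(\kappa l)$, and $1/l\le\beta^2$.
\end{proof}

\begin{lemma}\label{lem:accuracy}
Under the assumptions of Lemma~\ref{lem:coeff}, $\tau(\xi)\le C\kappa^{-1}n\mu^2e^{-n\eta}$.
\end{lemma}

\begin{proof}
Let $g=2\sum_{l>n}c_l\cos l\theta=2\sum_{l>n}c_lT_l(y)$, where $T_l$ are the Chebyshev polynomials. Since $E_\xi-g$ is differentiated exactly, $DE_\xi-i\xi E_\xi=Dg-g'$ at the nodes. By \eqref{eq:eta}, $\eta\ge c\beta^2$ and $n\eta\ge c$. Hence
\[
\sum_{l>n}l^se^{-l\eta}\le Cn^s\beta^{-2}e^{-n\eta},\qquad s=0,1,2,
\]
and likewise with $2\eta$ in place of $\eta$.

From $|T_l'(y)|\le\min\{l^2,l/\sin\theta\}$ and Lemmas~\ref{lem:map} and~\ref{lem:coeff}, we get
\[
|g'|\le C\sum_{l>n}|c_l|(\beta^2l^2+l)\le C\kappa^{-1}n\mu\,e^{-n\eta}.
\]

To bound $Dg$, regard $g$ as a function of $\theta$. The angles $\theta_j$ lie in disjoint intervals $I_j$ of length $c/n$, and
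\[
|g(\theta_j)|^2\le C\int_{I_j}\big(n|g|^2+n^{-1}|g_\theta|^2\big)\,d\theta .
\]
Since $w_j\le C/n$, Parseval's identity gives
\[
\|g\|_P^2\le C\sum_{l>n}\Big(1+\frac{l^2}{n^2}\Big)|c_l|^2\le C\kappa^{-2}\beta^2e^{-2n\eta}.
\]
Finally, by Lemmas~\ref{lem:map} and~\ref{lem:norm},
\[
\max_j|(Dg)_j|\le(\min_jw_j)^{-1/2}\|D\|_P\|g\|_P\le C\kappa^{-1}n\mu^2e^{-n\eta}.\qedhere
\]
\end{proof}

\subsection{The sharp limits}

We return to an interval of length $L$ by an affine change of variables.

\begin{theorem}[Sufficiency]\label{thm:suff}
Let $\Lambda=\ln(1/\delta)\to\infty$ and $\Lambda/(\Omega L)\to0$. Choose $\beta$ and $n$ by
\[
\frac{\beta^2}{\sqrt{1+\beta^2}}=\frac{8(\Lambda+4\ln\Lambda)}{\pi\Omega L},\qquad
n=\Big\lceil\Big(1+\frac1\Lambda\Big)\frac{\Omega L}{2k}\Big\rceil .
\]
Then the operator \eqref{eq:operator} is eventually $(\Omega,\delta)$-accurate, and
\begin{gather*}
N=\Big(1+\frac1\Lambda\Big)\frac{\Omega L}\pi+O\Big(\Lambda\ln\frac{\Omega L}\Lambda\Big),\\
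\|D\|_P\le\Big(\frac4{\pi^2}+o(1)\Big)\Omega\Lambda,\qquad
h\ge\Big(\frac{\pi j_1^2}8-o(1)\Big)\frac1{\Omega\Lambda}.
\end{gather*}
\end{theorem}

\begin{proof}
We may assume $L=2$. Then $\beta\to0$, $kn\sim\Omega$, and $\beta^2\sim4\Lambda/(\pi\Omega)$. In particular, $\mu$ is comparable to $\Lambda$. By \eqref{eq:eta}, $n\eta\ge\Lambda+4\ln\Lambda$. Lemma~\ref{lem:accuracy} with $\kappa=1/\Lambda$ gives $\tau(\xi)\le C\Omega\delta/\Lambda$ for $|\xi|\le\Omega$, which proves the accuracy.

The formula for $N$ follows from $K=2+O(\beta^2\ln(2/\beta))$. By Lemma~\ref{lem:norm} and (ii),
\[
\|D\|_P\le(1+o(1))\frac{\beta^2\Omega^2}\pi+O(\Omega\Lambda^{2/3})=\Big(\frac4{\pi^2}+o(1)\Big)\Omega\Lambda .
\]
Between the first two nodes, Lemma~\ref{lem:map} gives $y'\le k^2\beta^2(1+C/\mu)$. Hence, by (i), $h\ge(1-o(1))\,j_1^2/(2k^2n^2\beta^2)$, which is the last claim.
\end{proof}

Theorem~\ref{thm:suff} requires no upper bound on $\Omega L$. For a fixed small $\delta$, it thus gives a time step proportional to $1/N$ on arbitrarily long intervals. Combining it with Theorem~\ref{thm:nodes} and with Theorem~\ref{thm:area} for $\ell=1$ yields our main result.

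\begin{corollary}\label{cor:main}
Let $\Omega L\to\infty$, $\delta\Omega L\to0$, and $\ln(1/\delta)=o(\Omega L)$. Taken over all $(\Omega,\delta)$-accurate diagonal-norm SBP operators, with arbitrary nodes and function spaces,
\[
\min N\sim\frac{\Omega L}\pi,\qquad
\inf\|D\|_P\sim\frac4{\pi^2}\,\Omega\ln\frac1\delta,\qquad
\sup h\sim\frac{\pi j_1^2}{8\,\Omega\ln(1/\delta)} .
\]
The FSBP operators of Theorem~\ref{thm:suff} attain all three asymptotics simultaneously. In particular, the best possible leapfrog stability limit for the wave equation in Section~\ref{sub:cfl} is
\[
\Delta t\sim\frac{\pi^2}{2\,\Omega\ln(1/\delta)} .
\]
\end{corollary}

\section{Some examples}\label{sec:examples}

We apply the area law to four familiar situations.

\subsection{Polynomial spaces}

Consider the Gauss--Lobatto operator of degree $n$ on $[-1,1]$. The Chebyshev coefficients of $E_\xi$ are $2i^lJ_l(\xi)$ for $l\ge1$. Kapteyn's inequality \cite[\S8.7]{Watson} states that $|J_l(lr)|\le e^{-l\gamma(r)}$ for $0<r\le1$, where
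\[
\gamma(r)=\operatorname{arcosh}(1/r)-\sqrt{1-r^2}.
\]
For each $r_0<1$, it follows that $\tau(\xi)\le C_{r_0}n^Ce^{-n\gamma(|\xi|/n)}$ on $|\xi|\le r_0n$. Since $\int_0^1\gamma=\pi/4$, Theorem~\ref{thm:area} applies with $\mathcal A/n^2$ arbitrarily close to $\pi/2$. It gives
\[
\|D\|_P\ge(1-o(1))\frac{n^2}\pi,\qquad h\le(1+o(1))\frac{j_1^2}{2n^2}.
\]
By (i) and (ii), both bounds are asymptotic equalities.

The area law thus accounts for the whole stiffness of the polynomial operator, which arises from its extreme accuracy at low wavenumbers. With the $n\sim\Omega L/2$ needed to resolve the band, its norm is asymptotically $\Omega^2L/(2\pi)$. The operator \eqref{eq:operator} uses fewer nodes by a factor $\pi/2$, and it allows a time step larger by a factor $\pi\Omega L/(8\ln(1/\delta))$.

\subsection{Analytic functions}

The following consequence is a counterpart for time steps of the impossibility theorem in \cite{PTK}. It holds for arbitrary nodes.

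\begin{corollary}\label{cor:analytic}
Fix $L,\sigma>0$. Suppose that $|Df-f'|\le\epsilon\sup_{|\Im z|<\sigma}|f(z)|$ at all nodes, for all $f$ that are bounded and analytic in this strip. Then, as $\epsilon\to0$,
\[
\|D\|_P\ge\Big(\frac2{\pi^2}-o(1)\Big)\frac{\ln^2(1/\epsilon)}\sigma .
\]
\end{corollary}

\begin{proof}
We have $\tau(\xi)\le\epsilon e^{\sigma|\xi|}$. For fixed $r<1$, apply Theorem~\ref{thm:area} with $\Lambda=\ln(1/\epsilon)$, $\Omega=r\Lambda/\sigma$, and $\ell(t)=1-r|t|$. Then let $r\to1$.
\end{proof}

Hence convergence at the rate $e^{-cN^s}$ forces $\|D\|_P\ge c'N^{2s}$. Geometric convergence requires a time step $O(N^{-2})$ for every function space. A time step of order $1/N$ permits at most root-exponential convergence.

\subsection{Equidistant nodes}

The non-polynomial operators in \cite{GNO} use equidistant nodes. On such a grid, Theorem~\ref{thm:area} shows that the number of points per wavelength satisfies
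\[
\frac{2\pi}{\Omega h}\ge\Big(\frac{16}{j_1^2}-o(1)\Big)\ln\frac1\delta ,
\]
provided that $\Omega L\ge1$, $\delta\Omega L\le1/10$, and $\delta\to0$. Asymptotically, about $2.5$ points per wavelength are needed for each decimal digit of accuracy, whatever the function space or stencil width. With the nodes \eqref{eq:operator}, two points per wavelength suffice in total.

\subsection{The arcsine map}

The following comparison is only formal and is not used above. A saddle point computation for the map of \cite{KTE} gives an accuracy profile proportional to $\sqrt{\Omega_0^2-\xi^2}$, where $\Omega_0=\pi N/L$. For a required band $\Omega=r\Omega_0$, its area exceeds that of the flat profile by the factor $\pi/(4r\sqrt{1-r^2})$. This factor is at least $\pi/2$ and diverges as the resolution approaches two points per wavelength. This indicates why a different map is needed for Corollary~\ref{cor:main}.

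\section{Concluding thoughts}\label{sec:conclusion}

We have determined, to leading order, the best resolution, time step, and boundary spacing that diagonal-norm SBP operators can achieve for band-limited waves on an interval. A single non-polynomial space attains all three. Its construction requires only a bandwidth and a tolerance, and it amounts to a diagonal rescaling of the Gauss--Lobatto operator on mapped nodes. It can therefore be used in existing SBP--SAT schemes and, through tensor products, on boxes.

Apart from Proposition~\ref{prop:bode}, the limits are asymptotic. We have not optimized the lower-order terms or carried out numerical tests, so the gain at moderate tolerances remains to be measured. Equality in the area law has been shown for the flat and the polynomial profiles. Whether it can be attained for every even profile that decreases in $|\xi|$, and what the corresponding limits are on curved domains, are left open.

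\end{document}
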